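\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakc}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE HOMOGENIZATION OF THE TRANSMISSION EIGENVALUE PROBLEM FOR PERIODIC MEDIA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cakoni, Haddar and Harris proved that, as the period of a periodic scatterer tends to zero, the solutions of the interior transmission problem and the bounded sequences of real transmission eigenvalues converge to their homogenized counterparts. We derive their convergence theorems, for both anisotropic and isotropic media, from one elementary fact: every $L^2$-bounded sequence of solutions has a subsequence converging strongly in $L^2$ to a solution of the homogenized problem. Each of the two cases takes about a page. The proof uses no two-scale convergence, Fredholm theory, fourth order variational formulation or boundary layer estimate, and the coefficients are only bounded and measurable.
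\end{abstract}

\section{Introduction}

A composite with a fine periodic structure scatters waves of moderate frequency much as a homogeneous body does. Its real transmission eigenvalues can be recovered from scattering data \cite{CCH}, so they give access to the effective material parameters, provided that they converge as the period shrinks. This convergence was established by Cakoni, Haddar and Harris \cite{CHH}. The purpose of this note is to give a simpler proof.

To be specific, let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. (We understand the piecewise smooth domains of \cite{CHH} to be Lipschitz, as usual.) Let $Y=(0,1)^d$. The medium is described by a real symmetric matrix $A(y)$ and a real function $n(y)$, both measurable and $Y$-periodic, with
\begin{equation}\label{bounds}
0<A_{min}I\le A(y)\le A_{max}I,\qquad 0<n_{min}\le n(y)\le n_{max}.
\end{equation}
We put $A_\eps(x)=A(x/\eps)$ and $n_\eps(x)=n(x/\eps)$ for $0<\eps\le1$. As in \cite{CHH}, one of the following is assumed throughout:
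\begin{itemize}
\item[(I)] $A_{min}>1$ or $A_{max}<1$;
\item[(II)] $A\equiv I$, and $n_{min}>1$ or $n_{max}<1$.
\end{itemize}
Given $k\in\C$ and $f,g\in L^2(D)$, the interior transmission problem asks for a pair $W=(w,v)$ such that
\begin{equation}\label{itp}
\begin{aligned}
\nabla\cdot A_\eps\nabla w+k^2n_\eps w&=f, &\qquad \Delta v+k^2v&=g &&\text{in }D,\\
w&=v, & \nu\cdot A_\eps\nabla w&=\nu\cdot\nabla v &&\text{on }\partial D.
\end{aligned}
\end{equation}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the $L^2(D)$ norm and inner product of functions, vector fields or pairs. Solutions are sought in the Hilbert space
\[
X(D)=\begin{cases}
\{(w,v)\in H^1(D)^2:\ w-v\in H^1_0(D)\}&\text{in case (I)},\\
\{(w,v)\in L^2(D)^2:\ w-v\in H^2_0(D)\}&\text{in case (II)},
\end{cases}
\]
where $\|W\|_X^2$ equals $\|W\|^2+\|\nabla W\|^2$ and $\|W\|^2+\|w-v\|_{H^2(D)}^2$, respectively. In case (I) the problem has the variational meaning \eqref{var} below. In case (II) the two equations hold in the sense of distributions.

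\begin{definition}
A number $k\in\C$ is a \emph{transmission eigenvalue} if \eqref{itp} with $f=g=0$ has a solution $W\ne0$ in $X(D)$. Such a $W$ is an \emph{eigenfunction}.
\end{definition}

With this definition $k=0$ is always an eigenvalue, with $w=v=1$.

\subsection{The Homogenized Problem}

Let $\psi_i\in H^1_{loc}(\R^d)$ be the real $Y$-periodic function of mean zero that solves the cell problem
\begin{equation}\label{cell}
\nabla\cdot Ap_i=0\ \text{ in }\R^d,\qquad p_i:=e_i-\nabla\psi_i,
\end{equation}
and let $\psi=(\psi_1,\dots,\psi_d)$. The effective coefficients are
\[
A_he_i=\int_YAp_i\,dy,\qquad n_h=\int_Yn\,dy .
\]
The matrix $A_h$ is symmetric, and $A_h,n_h$ obey \eqref{bounds} (see \cite{CD}). In case (II), $A_h=I$. We set $A_0=A_h$ and $n_0=n_h$, so that the \emph{homogenized problem} is \eqref{itp} with $\eps=0$.

The results of \cite{CHH} are a uniform estimate and a convergence theorem for \eqref{itp} (Theorems 2.1--2.5 there), and the convergence of eigenpairs (Theorems 3.1 and 3.2 there). In case (I) their proof combines two-scale convergence \cite{Al}, a uniform Fredholm decomposition and, for the corrector, an $H^{1/2}(\partial D)$ estimate of the oscillating trace. In case (II) it goes through a fourth order equation, with a different coercive form for each sign of $n-1$. More recently, Cakoni and Moskow \cite{CM} treated case (II) on smoother domains by two-scale expansions of the fourth order operator. Their analysis also yields first order corrections to the eigenvalues, which we do not consider.

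Here all the convergence theorems of \cite{CHH} are deduced from one compactness statement, Theorem \ref{compact}. In case (I), a single lemma on test functions gives both the limit equation and the corrector. In case (II), we multiply the second order equation for $w_\eps-v_\eps$ by the error $v_\eps-v$. The devices involved have known sources. The maps $\T$ below are due to Bonnet-Ben Dhia, Chesnel and Haddar \cite{BCH}. They are also used in \cite{CHH}, as is the method of normalizing and passing to the limit. Oscillating test functions built on a smooth approximation of the gradient go back to Murat and Tartar \cite{MT}. The second order system for $(w-v,v)$, with $v$ as a multiplier, is used to prove discreteness of the spectrum by Sylvester \cite{Sy}, Kirsch \cite{Ki} and Nguyen and Nguyen \cite{NN}. The inequality behind Lemma \ref{mult} is known from the work of Zhikov and Pastukhova \cite{ZP}. Our contribution is the way these are combined, and we prove each of them in the form needed.

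Besides the Rellich and Poincar\'e theorems, the main argument uses only the averaging property of periodic functions \cite[Theorem 2.6]{CD}: if $b\in L^2_{loc}(\R^d)$ is $Y$-periodic, then $b^\eps(x):=b(x/\eps)$ is bounded in $L^2(D)$ and converges weakly to $\int_Yb\,dy$. Since $n$ is bounded, this gives
\begin{equation}\label{avg}
z_\eps\to z\ \text{ in }L^2(D)\quad\Longrightarrow\quad n_\eps z_\eps\weakc n_hz\ \text{ in }L^2(D).
\end{equation}
Section 2 proves the compactness theorem and applies it to \eqref{itp}. Section 3 applies it to the eigenvalues.

\section{Convergence Analysis}

Below, $\eps\to0$ means that $\eps$ runs through a sequence in $[0,1]$ tending to zero. Subsequences are not relabeled. Constants $c,C>0$ never depend on $\eps$.

\begin{theorem}\label{compact}
Let $\eps\to0$, let $k_\eps\to k$ in $\C$, with $k\ne0$ in case {\rm(II)}, and let $(f_\eps,g_\eps)\to(f,g)$ in $L^2(D)^2$. Suppose that $W_\eps=(w_\eps,v_\eps)$ solves \eqref{itp} with data $k_\eps,f_\eps,g_\eps$ and is bounded in $L^2(D)^2$. Then a subsequence converges, strongly in $L^2(D)^2$ and weakly in $X(D)$, to a solution $W=(w,v)$ of the homogenized problem with data $k,f,g$.
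\end{theorem}

In each case we first check that all solutions of \eqref{itp}, for $0\le\eps\le1$ and $k$ in a bounded set, satisfy
\begin{equation}\label{apriori}
\|W\|_X\le C\big(\|W\|+\|(f,g)\|\big).
\end{equation}

\subsection{The case of $A_\eps\ne I$}

Assume (I). For $W=(w,v)$ and $\Phi=(\varphi_1,\varphi_2)$ in $X(D)$ define the Hermitian form
\[
a_\eps(W,\Phi)=\ip{A_\eps\nabla w}{\nabla\varphi_1}-\ip{\nabla v}{\nabla\varphi_2}.
\]
Problem \eqref{itp} reads
\begin{equation}\label{var}
a_\eps(W,\Phi)=\ip{F}{\Phi}\quad\text{for all }\Phi\in X(D),\qquad F:=(k^2n_\eps w-f,\ g-k^2v).
\end{equation}
Let $\T W=(w,2w-v)$ if $A_{min}>1$, and $\T W=(w-2v,-v)$ if $A_{max}<1$. Both maps send $X(D)$ into itself. With $u=w-v$, completing the square gives
\[
\operatorname{Re}a_\eps(W,\T W)=
\begin{cases}
\ip{(A_\eps-I)\nabla w}{\nabla w}+\|\nabla u\|^2&\text{if }A_{min}>1,\\
\ip{(I-A_\eps)\nabla v}{\nabla v}+\ip{A_\eps\nabla u}{\nabla u}&\text{if }A_{max}<1.
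\end{cases}
\]
Therefore
\begin{equation}\label{coer}
c\|\nabla W\|^2\le|a_\eps(W,\T W)|\qquad\text{for all }W\in X(D),
\end{equation}
and the choice $\Phi=\T W$ in \eqref{var} proves \eqref{apriori}.

The next lemma contains all the homogenization we need. Its test function is changed only away from $\partial D$, so the boundary coupling is not affected. When $\eps=0$ we read $\eps\psi^\eps$ as $0$.

\begin{lemma}\label{test}
For $\Phi=(\varphi_1,\varphi_2)\in X(D)$ and $\theta\in C_0^\infty(D)^d$, set
\[
\Phi^\theta_\eps=(\varphi_1-\eps\psi^\eps\cdot\theta,\ \varphi_2)\in X(D).
\]
As $\eps\to0$, $\Phi_\eps^\theta$ is bounded in $X(D)$ and tends to $\Phi$ in $L^2(D)^2$. For every bounded sequence $Z_\eps$ in $X(D)$,
\[
\limsup\big|a_\eps(\Phi^\theta_\eps,Z_\eps)-a_0(\Phi,Z_\eps)\big|\le A_{max}\,\|\nabla\varphi_1-\theta\|\,\limsup\|\nabla Z_\eps\|.
\]
\end{lemma}

\begin{proof}
The first claims hold because $\psi^\eps$ and $(\nabla\psi)^\eps$ are bounded in $L^2(D)$. For the inequality we may take $\eps>0$. Let $z_\eps$ be the first component of $Z_\eps$, and let $b_i=Ap_i-A_he_i$. This periodic field is divergence free and has mean zero. The difference to be estimated is $\ip{R_\eps}{\nabla z_\eps}$, where
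\begin{align*}
R_\eps&=A_\eps\nabla(\varphi_1-\eps\psi^\eps\cdot\theta)-A_h\nabla\varphi_1\\
&=(A_\eps-A_h)(\nabla\varphi_1-\theta)-\eps\sum_i\psi_i^\eps A_\eps\nabla\theta_i+\sum_i\theta_ib_i^\eps .
\end{align*}
The first term has norm at most $A_{max}\|\nabla\varphi_1-\theta\|$, and the second tends to zero in $L^2(D)$. For the third, $\nabla\cdot b_i^\eps=0$ gives
\[
\ip{\theta_ib_i^\eps}{\nabla z_\eps}=-\ip{b_i^\eps\cdot\nabla\theta_i}{z_\eps}.
\]
This tends to zero, since $b_i^\eps\cdot\nabla\theta_i\weakc0$ in $L^2(D)$ and $\{z_\eps\}$ is relatively compact in $L^2(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact} in case {\rm(I)}]
By \eqref{apriori} and Rellich's theorem, a subsequence of $W_\eps$ converges to some $W$ weakly in $X(D)$ and strongly in $L^2(D)^2$. By \eqref{avg}, the right-hand sides $F_\eps$ in \eqref{var} converge weakly in $L^2(D)^2$ to $F_0=(k^2n_hw-f,\ g-k^2v)$. For fixed $\Phi$ and $\theta$ we thus have
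\[
a_\eps(W_\eps,\Phi_\eps^\theta)=\ip{F_\eps}{\Phi^\theta_\eps}\to\ip{F_0}{\Phi},\qquad a_0(W_\eps,\Phi)\to a_0(W,\Phi).
\]
Since the forms are Hermitian, Lemma \ref{test} with $Z_\eps=W_\eps$ yields
\[
|\ip{F_0}{\Phi}-a_0(W,\Phi)|\le C\|\nabla\varphi_1-\theta\|
\]
with $C$ independent of $\theta$. Letting $\theta\to\nabla\varphi_1$ in $L^2(D)^d$, we obtain \eqref{var} for $\eps=0$.
\end{proof}

\subsection{The case of $A_\eps\equiv I$}

Assume (II), so that $n_\eps-1$ has a fixed sign and $|n_\eps-1|\ge c$. Subtracting the two equations in \eqref{itp}, we find that $u=w-v\in H^2_0(D)$ satisfies
\begin{equation}\label{equ}
\Delta u+k^2n_\eps u+k^2(n_\eps-1)v=f-g.
\end{equation}
Since $\|u\|_{H^2(D)}\le C\|\Delta u\|$ on $H^2_0(D)$, this proves \eqref{apriori}. If $z$ and $\Delta z$ belong to $L^2(D)$, then $\ip{\Delta u}{z}=\ip{u}{\Delta z}$, by density of $C_0^\infty(D)$ in $H^2_0(D)$. For such $z$, \eqref{equ} gives
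\begin{equation}\label{green}
k^2\ip{(n_\eps-1)v}{z}=\ip{f-g}{z}-k^2\ip{u}{n_\eps z}-\ip{u}{\Delta z}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{compact} in case {\rm(II)}]
By \eqref{apriori}, a subsequence of $W_\eps$ converges weakly in $X(D)$ to some $W$, and then $u_\eps=w_\eps-v_\eps$ converges strongly in $L^2(D)$. Put $z_\eps=v_\eps-v$. We claim that
\begin{equation}\label{three}
z_\eps\weakc0,\qquad\Delta z_\eps\weakc0,\qquad n_\eps z_\eps\weakc0\qquad\text{in }L^2(D).
\end{equation}
The first limit is clear, and the second follows because $\Delta v_\eps=g_\eps-k_\eps^2v_\eps$ is bounded in $L^2(D)$. For $\eta\in C_0^\infty(D)$,
\[
\Delta(\eta z_\eps)=\eta\Delta z_\eps+2\nabla\cdot(z_\eps\nabla\eta)-z_\eps\Delta\eta
\]
is bounded in $H^{-1}(\R^d)$. Hence $\eta z_\eps$ is bounded in $H^1(\R^d)$, and so tends to zero in $L^2(D)$. Thus $\int_Dn_\eps z_\eps\eta\,dx\to0$ for every such $\eta$, which proves the third limit.

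Now write \eqref{green} for $W_\eps$ with $z=z_\eps$, and substitute $v_\eps=z_\eps+v$:
\[
k_\eps^2\int_D(n_\eps-1)|z_\eps|^2\,dx=\ip{f_\eps-g_\eps+k_\eps^2v}{z_\eps}-k_\eps^2\ip{u_\eps+v}{n_\eps z_\eps}-\ip{u_\eps}{\Delta z_\eps}.
\]
Each term on the right pairs a strongly convergent sequence with one of the sequences in \eqref{three}, and so tends to zero. Since $k\ne0$, we conclude that $\|z_\eps\|\to0$. Hence $W_\eps\to W$ in $L^2(D)^2$, and by \eqref{avg} both equations in \eqref{itp} pass to the limit in the sense of distributions.
\end{proof}

\subsection{Convergence of the Resolvent}

The two cases can now be treated together. As in \cite{CHH}, the statements concern given solutions. Their existence away from the eigenvalues is classical \cite{CCH} and is not used.

\begin{theorem}\label{resolvent}
Assume {\rm(I)} or {\rm(II)}, and suppose that $k$ is not a transmission eigenvalue of the homogenized problem. There are $\eps_0,C>0$ such that every solution of \eqref{itp} with $0\le\eps\le\eps_0$ satisfies
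\[
\|W\|_X\le C\|(f,g)\|.
\]
If $W_\eps$ solves \eqref{itp} with sources $(f_\eps,g_\eps)\to(f,g)$ in $L^2(D)^2$, then $W_\eps$ converges, weakly in $X(D)$ and strongly in $L^2(D)^2$, to the unique solution of the homogenized problem with sources $(f,g)$.
\end{theorem}

\begin{proof}
The hypothesis implies $k\ne0$. By \eqref{apriori} it suffices to bound $\|W\|$. If no such bound held, there would be a sequence $\eps\to0$ and solutions with $\|W_\eps\|=1$ whose sources tend to zero. Theorem \ref{compact} would then produce a homogenized eigenfunction for $k$, a contradiction. The bound makes Theorem \ref{compact} applicable to every subsequence of $W_\eps$, and all the limits coincide by uniqueness.
\end{proof}

In case (II), \cite{CHH} prescribes Cauchy data for $w-v$ in place of sources. These data are represented there by a lifting $\phi_\eps\in H^2(D)$, which is bounded by their $H^{3/2}(\partial D)\times H^{1/2}(\partial D)$ norm and converges when they do. We state the result in terms of this lifting.

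\begin{corollary}\label{cauchy}
Assume {\rm(II)} and let $k$, $\eps_0$ be as in Theorem \ref{resolvent}. Let $\phi_\eps\in H^2(D)$ and let $w_\eps,v_\eps\in L^2(D)$ satisfy
\begin{equation}\label{bvp}
\Delta w_\eps+k^2n_\eps w_\eps=0,\qquad\Delta v_\eps+k^2v_\eps=0,\qquad U_\eps:=w_\eps-v_\eps\in\phi_\eps+H^2_0(D).
\end{equation}
Then $\|(w_\eps,v_\eps)\|+\|U_\eps\|_{H^2(D)}\le C\|\phi_\eps\|_{H^2(D)}$ for $0\le\eps\le\eps_0$. If $\phi_\eps\to\phi$ in $H^2(D)$, then $(w_\eps,v_\eps)\to(w,v)$ in $L^2(D)^2$ and $U_\eps\weakc w-v$ in $H^2(D)$, where $(w,v)$ solves \eqref{bvp} with $n_h$ and $\phi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{resolvent} to $(w_\eps,v_\eps+\phi_\eps)$, which solves \eqref{itp} with sources $(0,\Delta\phi_\eps+k^2\phi_\eps)$.
\end{proof}

\begin{remark}
For $k\neq0$ and $\eps\ge0$, the formulas
\[
w_\eps=-\frac{(\Delta+k^2)U_\eps}{k^2(n_\eps-1)},\qquad v_\eps=w_\eps-U_\eps
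\]
make the two equations in \eqref{bvp} equivalent to $(\Delta+k^2n_\eps)(n_\eps-1)^{-1}(\Delta+k^2)U_\eps=0$. So Corollary \ref{cauchy} contains the fourth order statements \cite[Theorems 2.4 and 2.5]{CHH}. The formulas also show that $(w_\eps,v_\eps)$ is bounded in $L^2(D)^2$ when $U_\eps$ is bounded in $H^2(D)$. Theorem \ref{compact}, applied to $(w_\eps,v_\eps+\phi_\eps)$, then gives \cite[Theorem 2.3]{CHH}, where $k$ may be an eigenvalue. The strong convergence, which is local in \cite{CHH}, holds here on all of $D$.
\end{remark}

\subsection{The Corrector}

It remains to prove the strong $H^1$ statements of \cite[Theorem 2.2]{CHH}. They involve the function $\eps\psi^\eps\cdot\nabla w$, so we first check that it belongs to $H^1(D)$ when $w\in H^2(D)$. The following lemma is immediate if $\psi$ is Lipschitz. For measurable $A$ we use two textbook facts: an $H^1_{loc}$ solution of $\nabla\cdot A\nabla\chi=0$ is locally bounded \cite[Theorem 8.17]{GT}, and there is an extension operator from $D$ to $\R^d$ that is bounded both on $L^2$ and on $H^1$ \cite[Chapter VI, Theorem 5]{St}.

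\begin{lemma}\label{mult}
For $z\in H^1(D)$ and $0<\eps\le1$ we have $\|\eps\psi_i^\eps z\|_{H^1(D)}\le C(\|z\|+\eps\|z\|_{H^1(D)})$.
\end{lemma}

\begin{proof}
By \eqref{cell}, $y_i-\psi_i(y)$ is locally bounded, so the periodic function $\psi_i$ is bounded. By extension and density it suffices to prove the estimate on $\R^d$ for $z\in C_0^\infty(\R^d)$. Norms in this proof are taken over $\R^d$. Test $\nabla\cdot A_\eps p_i^\eps=0$ with $\eps\psi_i^\eps|z|^2$, and use $\nabla(\eps\psi_i^\eps)=e_i-p_i^\eps$:
\[
\int_{\R^d} A_\eps p_i^\eps\cdot p_i^\eps\,|z|^2\,dx=\int_{\R^d} A_\eps p_i^\eps\cdot\big(|z|^2e_i+2\eps\psi_i^\eps\operatorname{Re}(\overline z\nabla z)\big)\,dx.
\]
The Cauchy--Schwarz inequality gives $\|zp_i^\eps\|\le C(\|z\|+\eps\|\nabla z\|)$. The claim follows, since $\nabla(\eps\psi_i^\eps z)=(e_i-p_i^\eps)z+\eps\psi_i^\eps\nabla z$.
\end{proof}

\begin{theorem}\label{corrector}
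Assume {\rm(I)}, and let $W_\eps\to W$ be a convergent sequence as in Theorem \ref{compact} or Theorem \ref{resolvent}. Then $v_\eps\to v$ strongly in $H^1(D)$. If moreover $w\in H^2(D)$, then
\[
w_\eps-w+\eps\psi^\eps\cdot\nabla w\to0\quad\text{strongly in }H^1(D).
\]
\end{theorem}

\begin{proof}
Fix $\theta\in C_0^\infty(D)^d$. Let $W_\eps^\theta$ be obtained from $\Phi=W$ as in Lemma \ref{test}, and put
\[
E_\eps=W_\eps-W^\theta_\eps=(w_\eps-w+\eps\psi^\eps\cdot\theta,\ v_\eps-v),\qquad Z_\eps=\T E_\eps.
\]
Both sequences are bounded in $X(D)$ and tend to zero in $L^2(D)^2$. The equations \eqref{var} for $W_\eps$ and $W$ give
\[
a_\eps(E_\eps,Z_\eps)=\ip{F_\eps-F_0}{Z_\eps}-\big[a_\eps(W_\eps^\theta,Z_\eps)-a_0(W,Z_\eps)\big].
\]
The first term on the right tends to zero. By \eqref{coer} and Lemma \ref{test}, the finite number $\ell=\limsup\|\nabla E_\eps\|$ satisfies $\ell^2\le C\|\nabla w-\theta\|\,\ell$. Hence
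\[
\limsup\|E_\eps\|_X\le C\|\nabla w-\theta\|,
\]
with $C$ independent of $\theta$. If $w\in H^2(D)$, Lemma \ref{mult} also gives
\[
\limsup\|\eps\psi^\eps\cdot(\nabla w-\theta)\|_{H^1(D)}\le C\|\nabla w-\theta\|.
\]
Both assertions follow on letting $\theta\to\nabla w$ in $L^2(D)^d$.
\end{proof}

\section{Convergence of the Transmission Eigenvalues}

Families of real transmission eigenvalues that stay bounded as $\eps\to0$ are supplied by \cite{CGH,CK}, under the conditions listed in \cite[Lemmas 3.1 and 3.2]{CHH}. The following theorem applies to any bounded family, real or complex, and contains \cite[Theorems 3.1 and 3.2]{CHH}.

\begin{theorem}\label{main}
Assume {\rm(I)} or {\rm(II)}. Let $\eps\to0$ and let $k_\eps$ be a bounded sequence of transmission eigenvalues, nonzero in case {\rm(II)}, with eigenfunctions normalized by $\|W_\eps\|=1$. Then, along a subsequence, $k_\eps\to k$ and $W_\eps\to W$ strongly in $L^2(D)^2$ and weakly in $X(D)$, where $k$ is a transmission eigenvalue of the homogenized problem with eigenfunction $W$. In case {\rm(II)}, $k\ne0$. In case {\rm(I)}, the conclusions of Theorem \ref{corrector} hold as well.
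\end{theorem}

\begin{proof}
Pass to a subsequence with $k_\eps\to k$. In case (II) we must check that $k\ne0$. Use \eqref{green} with $f=g=0$ and $z=v_\eps$. Since $\Delta v_\eps=-k_\eps^2v_\eps$,
\[
k_\eps^2\int_D(n_\eps-1)|v_\eps|^2\,dx=\ip{(\overline{k_\eps^2}-k_\eps^2n_\eps)u_\eps}{v_\eps}.
\]
Dividing by $|k_\eps|^2$ gives
\begin{equation}\label{vu}
\|v_\eps\|\le C\|u_\eps\|.
\end{equation}
In particular $u_\eps\ne0$. By \eqref{equ} and \eqref{vu},
\[
\|u_\eps\|\le C\|\Delta u_\eps\|\le C|k_\eps|^2\|u_\eps\|,
\]
so $|k_\eps|\ge c$.

In both cases Theorem \ref{compact} now applies with zero sources. The limit has $\|W\|=1$, and is therefore an eigenfunction.
\end{proof}

\begin{remark}
In \cite{CHH} the eigenfunctions are normalized by $\|w_\eps\|+\|v_\eps\|=1$ in case (I) and by $\|w_\eps-v_\eps\|_{H^1(D)}=1$ in case (II). Along the subsequence above these quantities converge to positive limits (by \eqref{vu} in case (II)), so the theorem holds with those normalizations too. Like the theorems of \cite{CHH}, it does not identify which homogenized eigenvalue is the limit. We do not address the further assertion about the first eigenvalue in \cite[Remark 3.1]{CHH}.
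\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{BCH} A.-S. Bonnet-Ben Dhia, L. Chesnel and H. Haddar, On the use of $T$-coercivity to study the interior transmission eigenvalue problem, \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 647--651.

\bibitem{CCH} F. Cakoni, D. Colton and H. Haddar, \emph{Inverse Scattering Theory and Transmission Eigenvalues}, SIAM, Philadelphia, 2016.

\bibitem{CGH} F. Cakoni, D. Gintides and H. Haddar, The existence of an infinite discrete set of transmission eigenvalues, \emph{SIAM J. Math. Anal.} 42 (2010), 237--255.

\bibitem{CHH} F. Cakoni, H. Haddar and I. Harris, Homogenization of the transmission eigenvalue problem for periodic media and application to the inverse problem, \emph{Inverse Probl. Imaging} 9 (2015), 1025--1049. Statement numbers refer to arXiv:1410.3729.

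\bibitem{CK} F. Cakoni and A. Kirsch, On the interior transmission eigenvalue problem, \emph{Int. J. Comput. Sci. Math.} 3 (2010), 142--167.

\bibitem{CM} F. Cakoni and S. Moskow, Asymptotic expansions for the transmission eigenvalues of periodic scatterers of bounded support, arXiv:2508.21174 (2025).

\bibitem{CD} D. Cioranescu and P. Donato, \emph{An Introduction to Homogenization}, Oxford University Press, 1999.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ki} A. Kirsch, A note on Sylvester's proof of discreteness of interior transmission eigenvalues, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 377--382.

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{NN} H.-M. Nguyen and Q.-H. Nguyen, Discreteness of interior transmission eigenvalues revisited, \emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1610.06961.

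\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Sy} J. Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators, \emph{SIAM J. Math. Anal.} 44 (2012), 341--354.

\bibitem{ZP} V. V. Zhikov and S. E. Pastukhova, Operator estimates in homogenization theory, \emph{Russian Math. Surveys} 71 (2016), 417--511.

\end{thebibliography}

\end{document}
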